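\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hk}{\mathrm H_k^*(1)}
\newcommand{\st}{\mu_{\mathrm{st}}}
\newcommand{\dd}{\,\mathrm d}

\title{On the second conjecture of Montgomery--Vaughan\\ for quadratic twists of automorphic $L$-functions at 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the first two conjectures of Montgomery and Vaughan for the quadratic twists of every symmetric power $L$-function of a Hecke eigenform of level one. For odd powers and almost all forms of large weight, we also determine the extreme twisted values, with the exact constant predicted by the random model. Our only hypothesis is the Riemann hypothesis for Dirichlet $L$-functions, a proof of which has recently been announced.
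\end{abstract}

\tableofcontents

\section{Introduction}

The true size of the extreme values of a family of $L$-functions at $s=1$ is an old problem. Let $\D(x)$ be the set of fundamental discriminants with $|d|\le x$, and write $\log_j$ for the $j$-th iterate of the logarithm. Under the Generalized Riemann Hypothesis, Littlewood showed that $L(1,\chi_d)\le\{2+o(1)\}e^\gamma\log_2|d|$. The values constructed by Chowla are half as large. Guided by a random model, Montgomery \& Vaughan \cite{MV} made three conjectures, which we recall from \cite{GS}.
\begin{itemize}
\item[(MV1)] The proportion of $d\in\D(x)$ with $L(1,\chi_d)\ge e^\gamma\log_2|d|$ lies between two quantities of the form $\exp(-c\log x/\log_2x)$.
\item[(MV2)] The number of $d\in\D(x)$ with $L(1,\chi_d)\ge e^\gamma(\log_2|d|+\log_3|d|)$ lies between $x^{\theta}$ and $x^{\Theta}$, where $0<\theta<\Theta<1$.
\item[(MV3)] Only finitely many $d$ satisfy $L(1,\chi_d)>e^\gamma(\log_2|d|+(1+\varepsilon)\log_3|d|)$.
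\end{itemize}
Each has a counterpart for small values. Granville \& Soundararajan \cite{GS} suggested the sharper formula
\begin{equation}\label{GSmax}
\max_{d\in\D(x)}L(1,\chi_d)=e^\gamma\{\log_2x+\log_3x+C_1+o(1)\},
\end{equation}
where $C_1:=-\int_0^1\log(\operatorname{artanh}v)\dd v=0.8187\ldots$ The following results are the closest to ours.

(i) Granville \& Soundararajan \cite{GS} proved (MV1). Under GRH they obtained the upper bound in (MV2), and the lower bound with $\log_3|d|$ replaced by $\log_3|d|-\log(2\log2)-\varepsilon$. Here $\log(2\log 2)=0.3266\ldots$ Lamzouri \cite{La} produced large values of this size unconditionally.

(ii) Under GRH, Dong, Yang, Zhao \& Zhou (\cite{DYZZ}, Theorem 1.17, stated for small values) replaced $\log(2\log2)$ by a constant smaller than
\begin{equation}\label{C0}
C_0:=2\log\frac{\Gamma(1/4)}{2\Gamma(3/4)}-\gamma=0.20597\ldots
\end{equation}
As far as we know, the lower bound in (MV2) has not been reached in any family of quadratic twists, even under GRH.

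(iii) Cogdell \& Michel \cite{CM} asked for automorphic analogues. Liu, Royer \& Wu \cite{LRW} formulated (MV1) for all symmetric powers in the weight aspect, and proved a weaker form for the first power; see also Xiao \cite{Xi}. They pointed to the lack of a reciprocity law as a main obstacle.

We study the symmetric powers in the twist aspect, where reciprocity is available. Let $\Hk$ be the set of normalised Hecke eigenforms which are cuspidal of weight $k$ and level one. For $f\in\Hk$ write $\lambda_f(p)=2\cos\theta_f(p)$ with $\theta_f(p)\in[0,\pi]$. For $m\ge0$ and $e\in\{-1,0,1\}$ put
\[
L_p(\theta,e):=\prod_{0\le j\le m}\big(1-e\exp(i(m-2j)\theta)\,p^{-1}\big)^{-1}>0 .
\]
The Euler factor of $L(1,\sym^mf\otimes\chi_d)$ at $p$ is $L_p(\theta_f(p),\chi_d(p))$. We treat large and small values together by means of a sign $\nu=\pm1$. They are measured against the extremal Euler product
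\begin{equation}\label{defM}
M_f^\nu(y):=\prod_{p\le y}\ \max_{e\in\{-1,0,1\}}L_p(\theta_f(p),e)^\nu ,
\end{equation}
which is nondecreasing in $y$.

For $m=0$ this product is $e^\gamma\log y$ if $\nu=1$ and $e^\gamma(\log y)/\zeta(2)$ if $\nu=-1$, up to the error term of the prime number theorem. Thus the thresholds in (MV1) and (MV2) correspond to $y=\log|d|$ and $y=\log|d|\log_2|d|$, and the automorphic analogue reads as follows.

\begin{conjecture}
Fix $f\in\Hk$, $m\ge1$ and $\nu=\pm1$. Let $P_1(x)$ and $P_2(x)$ be the proportions of $d\in\D(x)$, $|d|\ge16$, for which $L(1,\sym^mf\otimes\chi_d)^\nu$ is at least
\[
M_f^\nu(\log|d|)\qquad\text{and}\qquad M_f^\nu(\log|d|\log_2|d|)
\]
respectively. There are constants $c_1,c_2>0$ and $0<c_4<c_3<1$ such that, for large $x$,
\begin{equation}\label{conj}
e^{-c_1\log x/\log_2x}\le P_1(x)\le e^{-c_2\log x/\log_2x},
\qquad x^{-c_3}\le P_2(x)\le x^{-c_4}.
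\end{equation}
\end{conjecture}

From now on, GRH refers to \emph{Dirichlet} $L$-functions only: none of them vanishes in $\Re s>\frac12$. A proof, formalised in Lean, was announced by Alp\"oge with Claude in November 2026; see the accounts \cite{Ba,Li}. As it is so recent, we keep GRH as an explicit hypothesis. We assume nothing about the zeros of $L$-functions of higher degree.

\begin{theorem}\label{T1}
Assume GRH. The Conjecture holds for every $f\in\Hk$, every $m\ge1$ and both signs $\nu$, with $c_3=0.499$.
\end{theorem}

The threshold of (MV2) is attained here with no shift. The reason is that the primes do not all carry the same weight. Put
\[
U(\theta):=\frac{\sin((m+1)\theta)}{\sin\theta},\qquad \mathrm d\st:=\frac2\pi\sin^2\theta\dd\theta,
\]
\begin{equation}\label{defD}
A_m:=\int_0^\pi|U|\dd\st,\qquad
D_m:=\int_0^\pi\frac{|U|}{A_m}\log\frac{|U|}{A_m}\dd\st .
\end{equation}
By controlling $\chi_d(p)$ preferentially where $|U(\theta_f(p))|$ is large, one gains a factor $e^{D_m}$ in $y$. We have $D_0=0$, but we shall prove that
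\begin{equation}\label{key}
D_m>\log(\pi^2/8)=0.21001\ldots>C_0+0.004\qquad(m\ge1).
\end{equation}
So the gain exceeds the loss \eqref{C0}, narrowly, for every $m\ge1$.

Our second result concerns (MV3) and \eqref{GSmax}. Define
\[
F_f^\nu(x,y):=\frac{|\{d\in\D(x):L(1,\sym^mf\otimes\chi_d)^\nu\ge M_f^\nu(y)\}|}{|\D(x)|},
\qquad a_m:=e^{C_1+D_m}.
\]

\begin{theorem}\label{T2}
Assume GRH. Fix an odd $m\ge1$, a sign $\nu$, and $a,\varepsilon>0$. Let $k\to\infty$ through even integers, and let $x=x(k)\to\infty$ satisfy $\log x\le(\log k)/(\log_2k)^{10}$. Put $y=a\log x\log_2x$. Then all but $o(|\Hk|)$ forms $f\in\Hk$ satisfy
\[
x^{-a/a_m-\varepsilon}\le F_f^\nu(x,y)\le x^{-a/a_m+\varepsilon}\quad\text{if }a<a_m,
\qquad F_f^\nu(x,y)=0\quad\text{if }a>a_m .
\]
In particular, if $\varepsilon<1$, almost all $f$ satisfy
\begin{equation}\label{max}
M_f^\nu\big((a_m-\varepsilon)\log x\log_2x\big)\le\max_{d\in\D(x)}L(1,\sym^mf\otimes\chi_d)^\nu
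<M_f^\nu\big((a_m+\varepsilon)\log x\log_2x\big).
\end{equation}
\end{theorem}

\begin{remark}
(i) Since $a_0=e^{C_1}$, the estimate \eqref{max} is the exact analogue of \eqref{GSmax}, constant term included. For comparison, Littlewood's argument would need the Riemann hypothesis for the twists, and would lead only to $y=(\log kx)^2$.

(ii) We do not settle the weight-aspect conjecture of \cite{LRW}, nor the lower bound in (MV2) for $m=0$. In Theorem \ref{T2} the range of $x$ is limited by $k$, so we do not prove (MV3) for any one fixed form.
\end{remark}

Theorem \ref{T1} follows from \eqref{key} and an estimate which is uniform in $y$.

\begin{theorem}\label{T3}
Assume GRH. Fix $f\in\Hk$, $m\ge1$, $\nu=\pm1$ and $0<\varepsilon<1$. There is $c>0$ such that
\[
\exp\Big\{-\Big(\frac{e^{C_0-D_m}}2+\varepsilon\Big)\frac y{\log y}\Big\}\le F_f^\nu(x,y)\le\exp\Big\{-c\,\frac y{\log y}\Big\}
\]
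for all large $x$ and $\frac13\log x\le y\le(e^{D_m-C_0}-\varepsilon)\log x\log_2x$.
\end{theorem}

For Theorem \ref{T2} we use a model in which the form is random but the characters remain the true ones. Throughout the paper we write
\begin{equation}\label{param}
\LL:=\log_2x,\qquad z:=\LL^2,\qquad Z:=\LL^5\log x,\qquad \ell_p(\theta,e):=\nu\log L_p(\theta,e).
\end{equation}
For a vector of angles $\boldsymbol\theta=(\theta_p)_{p\le Z}$ and $y\le Z$, set
\[
\Delta(\boldsymbol\theta;d,y):=\sum_{p\le Z}\ell_p(\theta_p,\chi_d(p))-\sum_{p\le y}\max_e\ell_p(\theta_p,e).
\]

\begin{theorem}\label{T4}
Assume GRH. Fix an odd $m$, a sign $\nu$, and $a,\varepsilon>0$. Put $y=a\log x\log_2x$. For each large $x$, let $\boldsymbol\vartheta=(\vartheta_p)_{p\le Z}$ be independent random angles in $[0,\pi]$. Suppose that their laws are invariant under $\theta\mapsto\pi-\theta$, and tend weakly to $\st$ when $p$ and $x$ both tend to infinity. Then, with probability $1-o(1)$,
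\begin{align}
|\{d\in\D(x):\Delta(\boldsymbol\vartheta;d,y)\ge-\LL^{-3/2}\}|&\le x^{1-a/a_m+\varepsilon},\label{T4u}\\
|\{d\in\D(x):\Delta(\boldsymbol\vartheta;d,y)\ge\LL^{-3/2}\}|&\ge x^{1-a/a_m-\varepsilon}\qquad\text{if }a<a_m.\label{T4l}
\end{align}
\end{theorem}

\begin{remark}
The lower bound in Theorem \ref{T3} uses Soundararajan's resonance method \cite{So}, with a resonator truncated to a typical set. For equal weights this resonator, and the constant $C_0$, are in \cite{DYZZ}. Its cost function is that of the first linear programming bound for binary codes \cite{MRRW}. What we add is the optimisation for unequal weights and the inequality \eqref{key}. The upper bound in Theorem \ref{T3} is a moment argument in the spirit of \cite{GS}. The variance computation behind \eqref{T4l} is the familiar mixing property of sets with small Fourier coefficients.
\end{remark}

Implied constants may depend on $m$ and on the other parameters declared fixed. We shall often use $|\D(x)|\asymp x$ and the estimates
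\begin{equation}\label{local}
\ell_p(\theta,e)=\frac{\nu eU(\theta)}p+O\Big(\frac1{p^2}\Big),\qquad
\max_e\ell_p(\theta,e)=\frac{|U(\theta)|}p+O\Big(\frac1{p^2}\Big),\qquad
\frac{\partial\ell_p}{\partial\theta}\ll\frac1p .
\end{equation}

\section{Expression of $D_m$ and comparison with $C_0$}

This section contains the proof of \eqref{key} and the two integrals which produce $C_0$ and $C_1$.

\begin{lemma}\label{Dm}
For every $m\ge1$ we have $D_m>\log(\pi^2/8)$.
\end{lemma}

\begin{proof}
Put $M=m+1\ge2$, and let $\langle\cdot\rangle$ denote the mean over $[0,\pi]$. For $\alpha>0$ let $b_n(\alpha):=\langle(\sin\theta)^\alpha\cos2n\theta\rangle$. The derivative of $(\sin\theta)^{\alpha+1}\cos((2n+1)\theta)$ has mean zero, and this gives
\[
(2n+2+\alpha)\,b_{n+1}(\alpha)=(2n-\alpha)\,b_n(\alpha).
\]
Hence $b_n(1)=-2/(\pi(4n^2-1))$ for $n\ge0$, and the numbers $\rho_n:=b_n'(1)/b_n(1)$ satisfy
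\begin{equation}\label{rho}
\rho_n-\rho_{n+1}=\frac1{2n-1}+\frac1{2n+3}.
\end{equation}
By Parseval's identity,
\[
\langle|\sin M\theta|^\alpha(\sin\theta)^\beta\rangle=b_0(\alpha)b_0(\beta)+2\sum_{n\ge1}b_n(\alpha)b_{Mn}(\beta).
\]
The same identity applies when either factor is replaced by its derivative in the exponent. Define
\[
t_n:=\frac2{(4n^2-1)(4M^2n^2-1)},\qquad S:=\sum_{n\ge1}t_n .
\]
Taking $\alpha=\beta=1$, we find $A_m=2\langle|\sin M\theta|\sin\theta\rangle=8(1+S)/\pi^2$ and
\[
\int_0^\pi|U|\log|U|\dd\st
=2\Big\langle|\sin M\theta|\sin\theta\,\log\frac{|\sin M\theta|}{\sin\theta}\Big\rangle
=\frac8{\pi^2}\sum_{n\ge1}t_n(\rho_n-\rho_{Mn}).
\]
Therefore
\[
D_m=\log\frac{\pi^2}8+\frac1{1+S}\sum_{n\ge1}t_n(\rho_n-\rho_{Mn})-\log(1+S).
\]
By \eqref{rho} every term of the sum is positive, and the first is at least $\frac65t_1$. On the other hand $t_n\le t_1/n^4$ and $t_1\le2/45$, so that $S\le1.09\,t_1\le0.05$. Thus
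\[
(1+S)\log(1+S)\le1.05\cdot1.09\,t_1<\tfrac65t_1,
\]
which proves the lemma.
\end{proof}

Let $H(u):=-u\log u-(1-u)\log(1-u)$. On $[0,1]$ define
\[
I_0(v):=H\Big(\frac{1-\sqrt{1-v^2}}2\Big),\qquad I_1(v):=\log2-H\Big(\frac{1-v}2\Big),
\]
and put $\gamma_j:=-\int_0^1\log I_j'(v)\dd v$ for $j=0,1$.

\begin{lemma}\label{cost}
The function $I_0'$ is an increasing bijection of $(0,1)$ onto $(0,1)$, and $I_1'=\operatorname{artanh}$. We have $I_j'(v)\ge v$ and
\[
\gamma_0=\log2-C_0,\qquad\gamma_1=C_1 .
\]
\end{lemma}

\begin{proof}
The assertions on $I_1$ are immediate. For $v=\sech u$ we have $I_0(v)=\log(2\cosh u)-u\tanh u$. Hence $I_0'(v)=u/\sinh u$, which decreases from $1$ to $0$ as $u$ increases, and is at least $\sech u$. Moreover
\[
\int_0^1\log\sinh u\dd v=\int_0^1\log\frac{\sqrt{1-v^2}}v\dd v=\log2 .
\]
For $s>0$,
\[
\int_0^1u^s\dd v=s\int_0^\infty u^{s-1}\sech u\dd u=2\Gamma(s+1)L(s,\chi_{-4}).
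\]
We differentiate at $s=0$ and use the classical values $L(0,\chi_{-4})=\frac12$ and $L'(0,\chi_{-4})=\log\{\Gamma(\frac14)/2\Gamma(\frac34)\}$. This gives $\int_0^1\log u\dd v=C_0$.
\end{proof}

\section{Preliminary lemmas}

GRH enters only through the first two lemmas.

\begin{lemma}\label{charsum}
Assume GRH. If $n$ is odd, is not a square, and satisfies $\log n\le(\log x)^{3/2}$, then
\[
\sum_{|d|\le x}\Big(\frac dn\Big)\ll x^{4/5},
\]
where $d$ runs over all integers.
\end{lemma}

\begin{proof}
The character $\chi=(\cdot/n)$ is nonprincipal. Littlewood's conditional bound (see \cite{IK}, \S5.7) gives $\log|L(\sigma+it,\chi)|\le O((\log nx)^{1/2})$ for $\sigma\ge\frac34$ and $|t|\le x$. Imprimitivity is harmless here, since $\sum_{p\mid n}p^{-3/4}\ll(\log n)^{1/4}$. So $|L(\sigma+it,\chi)|\le x^{o(1)}$ in this region. Apply Perron's formula at height $x$, and move the line of integration to $\sigma=\frac34$.
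\end{proof}

\begin{lemma}\label{bias}
Assume GRH. Fix $B\ge2$, and let $z\le Y\le(\log x)^B$. For large $x$ and any $e_p\in\{-1,0,1\}$ $(p\le z)$, there is a set $\mathcal E\subset\D(x)$ with the following properties.
\begin{itemize}
\item[(a)] $|\mathcal E|\ge x\exp(-O(z))$.
\item[(b)] For $d\in\mathcal E$, we have $\chi_d(p)=e_p$ if $p\le z$, and $\chi_d(p)\ne0$ if $z<p\le Y$.
\item[(c)] For every nonempty set $S$ of primes in $(z,Y]$,
\[
\Big|\frac1{|\mathcal E|}\sum_{d\in\mathcal E}\prod_{p\in S}\chi_d(p)\Big|\le x^{-1/2}\exp(O(z)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_0$ be the product of the prime discriminants attached to the primes $p\le z$ with $e_p=0$, where we take $-4$ for $p=2$. Put $q=4\prod_{p\le z}p$ and $X=x/|d_0|$. Then $|d_0|\le q\le\exp(O(z))$. Choose a reduced class $b$ modulo $q$, with $b\equiv1\pmod4$, such that the Kronecker symbol $(b/p)$ equals $e_p\chi_{d_0}(p)$ whenever $e_p\ne0$. Take
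\[
\mathcal E:=\{d_0\varpi:\ \varpi\text{ prime},\ X/2<\varpi\le X,\ \varpi\equiv b\ (\mathrm{mod}\ q)\}.
\]
Property (b) is clear. Under GRH, a character $\psi$ modulo $r$ satisfies
\[
\sum_{X/2<\varpi\le X}\psi(\varpi)=\delta_\psi\int_{X/2}^X\frac{\mathrm dt}{\log t}+O(X^{1/2}\log^2rX),
\]
where $\delta_\psi$ is $1$ for the principal character and $0$ otherwise. Detecting the congruence by characters modulo $q$, we get (a). Let $n=\prod_{p\in S}p$. The product of $(\cdot/n)$ with any character modulo $q$ is nonprincipal, and $\log qn\ll Y$. This gives (c).
\end{proof}

By Newton \& Thorne \cite{NT}, $\Pi=\sym^mf\otimes\chi_d$ is a cuspidal automorphic representation of $\mathrm{GL}_{m+1}$ over $\mathbb Q$. Its conductor is $|d|^{m+1}$. We shall use the density theorem of Thorner \& Zaman \cite{TZ}: there is a constant $c(n)$ such that the unitary cuspidal $L$-functions on $\mathrm{GL}_n$ of analytic conductor at most $C$, with central character of finite order, have altogether
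\begin{equation}\label{density}
\ll_n(CT)^{c(n)(1-\sigma)}
\end{equation}
zeros in the region $\Re s>\sigma$, $|\Im s|\le T$, for $C,T\ge1$ and $\frac12\le\sigma\le1$.

\begin{lemma}\label{short}
Let $m\ge1$. There is $B=B(m)\ge2$ such that, for large $Q$, all but $O(Q^{1/4})$ of the representations $\Pi=\sym^mf\otimes\chi_d$ with $k,|d|\le Q$ satisfy
\begin{equation}\label{euler}
\nu\log L(1,\Pi)=\sum_{p\le(\log Q)^B}\ell_p(\theta_f(p),\chi_d(p))+O\Big(\frac1{\log Q}\Big).
\end{equation}
For a given $f$, each $\Pi$ arises from at most two values of $d$. If $m$ is odd, each $\Pi$ arises from at most two pairs $(f,d)$.
\end{lemma}

\begin{proof}
The analytic conductors are $Q^{O(1)}$. By \eqref{density} there is $\eta=\eta(m)\in(0,\frac18)$ such that, with $O(Q^{1/4})$ exceptions, $L(s,\Pi)$ has no zero in $\Re s>1-4\eta$, $|\Im s|\le Q$. For such $\Pi$, the convexity bound and the Borel--Carath\'eodory theorem give $\log L(s,\Pi)\ll\log Q$ in $\Re s\ge1-2\eta$, $|\Im s|\le Q/2$.

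Let $Y=(\log Q)^B$ with $B=2/\eta$. Apply Perron's formula at height $Y$ to $\log L(1+s,\Pi)$, and move the line to $\Re s=-2\eta$. Then $\log L(1,\Pi)$ differs by $O(Y^{-\eta}\log Q)$ from the part $p^j\le Y$ of its Dirichlet series. The terms with $p\le Y<p^j$ contribute $O(Y^{-1/2})$. This proves \eqref{euler}.

The conductor determines $|d|$. It remains to show that $\sym^mf=\sym^mg$ implies $f=g$ when $m$ is odd. Put $\alpha=\exp(i\theta_f(p))$ and $\beta=\exp(i\theta_g(p))$. Both $\beta$ and $\beta^m$ are Satake parameters of $\sym^mg$, so $\beta=\alpha^h$ and $\beta^m=\alpha^j$ with $h$ odd and $|h|,|j|\le m$. Unless $\alpha$ is a root of unity of order at most $m^2+m$, this forces $hm=j$, and hence $h=\pm1$. By the Sato--Tate law \cite{BGHT}, it follows that $\lambda_f(p)=\lambda_g(p)$ on a set of primes of density one. Rankin--Selberg orthogonality now gives $f=g$.
\end{proof}

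Finally let
\[
\mathrm d\mu_p:=\frac{p+1}{p+2+p^{-1}-4\cos^2\theta}\dd\st
\]
be the $p$-adic Plancherel measure. It is invariant under $\theta\mapsto\pi-\theta$, and tends to $\st$ as $p\to\infty$.

\begin{lemma}\label{trace}
Let $P(\boldsymbol\theta)$ be a polynomial in finitely many of the $\cos\theta_p$. Suppose that the Hecke relations express $P(\boldsymbol\theta_f)$ as $\sum_{n\le R}c_n\lambda_f(n)$, where $\boldsymbol\theta_f=(\theta_f(p))_p$. Then, for large even $k$,
\[
\frac1{|\Hk|}\sum_{f\in\Hk}P(\boldsymbol\theta_f)=\int P\,\prod_p\mathrm d\mu_p+O\Big(\frac Rk\sum_n|c_n|\Big).
\]
\end{lemma}

\begin{proof}
Let $\delta(n)=n^{-1/2}$ if $n$ is a square and $\delta(n)=0$ otherwise. The Eichler--Selberg trace formula gives
\[
\sum_{f\in\Hk}\lambda_f(n)=\frac{k-1}{12}\,\delta(n)+O(n).
\]
Indeed each of the $O(\sqrt n)$ normalised elliptic terms is at most a Hurwitz class number of $4n-t^2$ divided by $\sqrt{4n-t^2}$, and the hyperbolic terms total at most the number of divisors of $n$. Also $\delta(n)$ is the integral, against $\prod_p\mathrm d\mu_p$, of the polynomial which represents $\lambda_f(n)$; see \cite{Se}. The lemma follows by linearity.
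\end{proof}

\section{Estimates of the gain and of the cost}

We now compute what is gained, and what is paid, when the sign at each prime is given a bias adapted to its weight.

Let $\varrho$ be the law of $|U|$ under $\st$. Consider weights $w_p\in[0,m+1]$, which may depend on $y$. We call them \emph{regular} if, as $y\to\infty$,
\begin{equation}\label{reg}
\frac{\log y}y\sum_pG\Big(w_p,\frac py\Big)\longrightarrow\iint G(w,t)\dd\varrho(w)\dd t
\end{equation}
for every continuous function $G$ with compact support in $[0,m+1]\times(0,\infty)$. For a fixed $f$, the weights $|U(\theta_f(p))|$ are regular by the Sato--Tate law \cite{BGHT}.

For $j=0,1$ let $g_j:[0,\infty)\to[0,1]$ be the inverse function of $I_j'$, with $g_0(u)=1$ for $u\ge1$. In particular $g_1=\tanh$. By Lemma \ref{cost} and the convexity of $I_j$,
\begin{equation}\label{gbounds}
g_j(u)\le u,\qquad u(1-g_j(u))\ll1,\qquad I_j(g_j(u))\le\min(1,u^2).
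\end{equation}

\begin{lemma}\label{gain}
Let $(w_p)$ be regular, and suppose that $z\le\sqrt y$ and $Y/y\to\infty$. Fix $\beta>0$ and $j\in\{0,1\}$. Put
\[
\kappa:=\beta y/A_m,\qquad v_p:=g_j(\kappa w_p/p),\qquad V:=\sum_{z<p\le y}\frac{w_p}p .
\]
Then
\begin{align}
\sum_{z<p\le Y}\frac{w_pv_p}p-V&=\frac{A_m}{\log y}\{\log\beta+D_m+\gamma_j+o(1)\},\label{gaineq}\\
\sum_{z<p\le Y}I_j(v_p)&=\{\beta+o(1)\}\frac y{\log y}.\label{costeq}
\end{align}
\end{lemma}

\begin{proof}
Write $g=g_j$, $I=I_j$ and $b=\beta/A_m$. The left sides are $y^{-1}\sum G_1(w_p,p/y)$ and $\sum G_2(w_p,p/y)$, summed over $z<p\le Y$, where
\[
G_1(w,t):=\frac wt\big\{g(bw/t)-\mathbf 1_{t\le1}\big\},\qquad G_2(w,t):=I(g(bw/t)).
\]
These functions are continuous away from $t=1$. By \eqref{gbounds} they are $O(\min(1,t^{-2}))$. So for any fixed $\delta>0$, the primes outside $[\delta y,y/\delta]$ contribute $O(\delta y/\log y)$ to $\sum G_1$ and $\sum G_2$. Consequently \eqref{reg} applies to both sums.

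For $w>0$ substitute $u=bw/t$ and integrate by parts. Since $I'(g(u))=u$ on the support of $\mathrm dg$, we obtain
\begin{align*}
\int_0^\infty G_1\dd t&=w\int_0^\infty\{g(u)-\mathbf 1_{u\ge bw}\}\frac{\mathrm du}u
=w\Big\{\log(bw)-\int_0^\infty\log u\dd g(u)\Big\}=w\{\log(bw)+\gamma_j\},\\
\int_0^\infty G_2\dd t&=bw\int_0^\infty I(g(u))\frac{\mathrm du}{u^2}=bw\int_0^\infty\frac{I'(g(u))}u\dd g(u)=bw .
\end{align*}
It remains to integrate against $\varrho$ and use \eqref{defD}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Put $w_p=|U(\theta_f(p))|$ and $Y=(\log x)^B$, with $B$ as in Lemma \ref{short}. That lemma, with $Q=x$, shows that \eqref{euler} holds for all but $O(x^{1/4})$ of the $d\in\D(x)$. In the range considered we have $\log y\sim\LL$ and $Y/y\to\infty$.

\medskip\noindent$1^\circ$ \emph{The lower bound.}
Take $\beta=\frac12e^{C_0-D_m}+\varepsilon'$, where $0<\varepsilon'<\varepsilon$ is so small that
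\begin{equation}\label{room}
\beta\,(e^{D_m-C_0}-\varepsilon)<\tfrac12 .
\end{equation}
Let $v_p$ and $V$ be as in Lemma \ref{gain} with $j=0$. By Lemma \ref{cost} we have $\log\beta+D_m+\gamma_0>0$. Hence there is $\eta>0$ such that the left side of \eqref{gaineq} is at least $3\eta/\log y$ for large $x$.

For $p\le z$ let $e_p$ maximise $\ell_p(\theta_f(p),\cdot)$, and let $\mathcal E$ be the set given by Lemma \ref{bias}. Let $\mathcal P$ be the set of primes in $(z,Y]$. For $p\in\mathcal P$ write $\nu U(\theta_f(p))=s_pw_p$ with $s_p=\pm1$. To each $d\in\mathcal E$ we attach the point $X(d)=(s_p\chi_d(p))_{p\in\mathcal P}$ of the cube $\{\pm1\}^{\mathcal P}$. On this cube define
\begin{equation}\label{defT}
T(X):=\sum_{p\in\mathcal P}\frac{w_pX_p}p-V .
\end{equation}
By \eqref{local}, every $d\in\mathcal E$ which satisfies \eqref{euler} has
\begin{equation}\label{reduce}
\nu\log L(1,\sym^mf\otimes\chi_d)-\log M_f^\nu(y)=T(X(d))+O(\LL^{-2}).
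\end{equation}

We now construct the resonator. Put $u_p=\frac12(1-\sqrt{1-v_p^2})\le\frac12v_p^2$, and give each $S\subset\mathcal P$ the probability
\[
\omega(S):=\prod_{p\in S}u_p\prod_{p\in\mathcal P\smallsetminus S}(1-u_p).
\]
The random variable $-\log\omega(S)$ is a sum of independent terms. Its mean is $h:=\sum_pI_0(v_p)$. By \eqref{gbounds} its variance is
\[
\sum_pu_p(1-u_p)\log^2\frac{1-u_p}{u_p}\ll\sum_pu_p^{3/4}\ll\sum_p\min\{1,(y/p)^{3/2}\}\ll y .
\]
Let $N:=\exp(h+y^{3/4})$ and $\mathcal S:=\{S:\omega(S)\ge1/N\}$. Then $|\mathcal S|\le N$. By Chebyshev's inequality, the sets outside $\mathcal S$ have total probability $O(y^{-1/2})$. By \eqref{costeq} and \eqref{room}, there is $\delta>0$ with
\begin{equation}\label{sizeN}
N=\exp\{(\beta+o(1))y/\log y\}\le x^{1/2-\delta}.
\end{equation}
Write $X_S=\prod_{p\in S}X_p$, and define
\[
R(X):=\sum_{S\in\mathcal S}\sqrt{\omega(S)}\,X_S,\qquad
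R_0(X):=\sum_{S\subset\mathcal P}\sqrt{\omega(S)}\,X_S=\prod_{p\in\mathcal P}\big(\sqrt{1-u_p}+\sqrt{u_p}\,X_p\big).
\]
Since $2\sqrt{u_p(1-u_p)}=v_p$, we have $R_0^2=\prod_p(1+v_pX_p)$.

Let $\E$ denote the uniform mean on the cube. Parseval's identity gives $\E(R-R_0)^2\ll y^{-1/2}$, and so $\E|R^2-R_0^2|\ll y^{-1/4}$. The absolute values of the coefficients of $T$ have sum $O(\log y)$. Therefore the function $\Psi:=R^2\,(T-\eta/\log y)$ satisfies
\[
\E\Psi=\sum_{p\in\mathcal P}\frac{w_pv_p}p-V-\frac\eta{\log y}+O(y^{-1/4}\log y)\ge\frac{2\eta+o(1)}{\log y}.
\]
By the Cauchy--Schwarz inequality, the coefficients of $R$ have sum at most $\sqrt N$. Thus the coefficients of $\Psi$ in the basis $(X_S)$ have absolute sum $O(N\log y)$. Lemma \ref{bias}(c) and \eqref{sizeN} now yield
\[
\frac1{|\mathcal E|}\sum_{d\in\mathcal E}\Psi(X(d))=\E\Psi+O(x^{-\delta/2})\ge\frac\eta{\log y}.
\]
But $\Psi\ll N\log y$ everywhere, and $\Psi\le0$ unless $T>\eta/\log y$. So the number of $d\in\mathcal E$ with $T(X(d))>\eta/\log y$ is
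\[
\gg\frac{|\mathcal E|}{N\log^2y}\ge x\exp\{-(\beta+o(1))y/\log y\}.
\]
This exceeds $x^{1/2}$, so we may discard the $O(x^{1/4})$ exceptions to \eqref{euler}. By \eqref{reduce}, the remaining $d$ are counted in $F_f^\nu(x,y)$. The lower bound follows.

\medskip\noindent$2^\circ$ \emph{The upper bound.}
Suppose that $d$ satisfies \eqref{euler} and is counted in $F_f^\nu(x,y)$. Bound the factors with $p\le y/2$ by their maxima. By \eqref{local} and \eqref{reg},
\[
\nu\sum_{y/2<p\le Y}\frac{U(\theta_f(p))\chi_d(p)}p\ge\sum_{y/2<p\le y}\frac{w_p}p+O\Big(\frac1{\log x}\Big)\gg\frac1{\log y}.
\]
For $j\ge1$ and any integer $d$, put
\[
T_j(d):=\sum_{\substack{2^{j-2}y<p\le2^{j-1}y\\ p\le Y}}\frac{U(\theta_f(p))}p\Big(\frac dp\Big).
\]
There is then a constant $c'>0$ such that, for some $j\ll\LL$,
\begin{equation}\label{block}
|T_j(d)|\ge c'2^{-j/4}/\log y .
\end{equation}

Let $n_0=y/\log y$, so that $n_0\ll\log x$. Take $r=\lceil\delta_1n_0/j\rceil\le2\delta_1n_0/j$, where $\delta_1>0$ is a small constant. We expand $T_j(d)^{2r}$ and sum over all integers $|d|\le x$. A $2r$-tuple of primes whose product is a square splits into equal pairs, and there are at most $(2r)^r$ pairings. The other products $n$ satisfy $\log n\le2r\log Y\ll\LL\log x$, so Lemma \ref{charsum} applies to them. Hence
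\[
\sum_{|d|\le x}T_j(d)^{2r}\ll x\Big(\frac{Cr}{2^jy\log y}\Big)^r+x^{4/5}\Big(\frac C{\log y}\Big)^{2r}
\]
for a constant $C$. The number of $d$ satisfying \eqref{block} is therefore
\[
\ll x\big(C'2^{-j/2}r/n_0\big)^r+x^{4/5}\big(C'2^{j/2}\big)^r\le x\,2^{-\delta_1n_0/2}+x^{9/10},
\]
if $\delta_1$ is small enough in terms of the constant $C'$. Summing over $j$ and adding the exceptions to \eqref{euler}, we get $F_f^\nu(x,y)\le\exp(-cn_0)$. \qed

\section{Proof of Theorem \ref{T4}}

Put $w_p=|U(\vartheta_p)|$. For each test function $G$, the left side of \eqref{reg} has mean tending to the right side, and variance $O((\log y)/y)$. A countable set of test functions suffices for \eqref{reg}. By a diagonal argument, the weights are thus uniformly regular on an event of probability $1-o(1)$ which depends only on $(w_p)$. We work on this event.

Let $\mathcal P$ be the set of primes in $(z,Z]$. We condition on $\vartheta_p$ for $p\le z$ and on $w_p$ for $p\in\mathcal P$. Since $m$ is odd, $U(\pi-\theta)=-U(\theta)$. So we may write $\nu U(\vartheta_p)=s_pw_p$, where $s=(s_p)_{p\in\mathcal P}$ is uniformly distributed on the cube $\{\pm1\}^{\mathcal P}$.

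We use Lemma \ref{gain} with $j=1$ and $Y=Z$. Thus $v_p=\tanh(\kappa w_p/p)$ and $D_m+\gamma_1=\log a_m$. Note that $y/\log y\sim a\log x$. Define $T$ by \eqref{defT}, and write $\tau$ and $h$ for the left sides of \eqref{gaineq} and \eqref{costeq}. The identity $\log\cosh u=u\tanh u-I_1(\tanh u)$ shows that
\begin{equation}\label{tilt}
\exp(-\kappa V)\prod_{p\in\mathcal P}\cosh(\kappa w_p/p)=\exp(\kappa\tau-h).
\end{equation}

\medskip\noindent$1^\circ$ \emph{Proof of \eqref{T4u}.}
Take $\beta=1/a_m$. Then $\kappa\tau=o(\log x)$ and $h=\{a/a_m+o(1)\}\log x$. By \eqref{local}, every $d$ satisfies
\[
\Delta(\boldsymbol\vartheta;d,y)\le\sum_{p\in\mathcal P}\frac{w_ps_p\chi_d(p)}p-V+O(\LL^{-2}).
\]
The mean of $\exp(\kappa w_ps_p\chi_d(p)/p)$ over $s_p$ is at most $\cosh(\kappa w_p/p)$, whether or not $p$ divides $d$. Hence \eqref{tilt} gives
\[
\Prob\big(\Delta(\boldsymbol\vartheta;d,y)\ge-\LL^{-3/2}\big)\le\exp\big(2\kappa\LL^{-3/2}+\kappa\tau-h\big)=x^{-a/a_m+o(1)},
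\]
uniformly in $d$. We sum over $d$ and apply Markov's inequality.

\medskip\noindent$2^\circ$ \emph{Proof of \eqref{T4l}.}
We may suppose that $a/a_m+\varepsilon<1$. Take $\beta=1/a_m+\varepsilon/(2a)$. Then $\tau\ge2\eta/\log y$ for some $\eta>0$. Consider the set
\[
\Omega:=\{X\in\{\pm1\}^{\mathcal P}:|T(X)-\tau|\le y^{-1/4}\},
\]
and let $\alpha$ be its density in the cube.

By \eqref{tilt}, we have $\prod_p(1+v_pX_p)=\exp\{\kappa(T(X)-\tau)+h\}$. Under the probability measure with this density, $T$ has mean $\tau$ and variance
\[
\sum_{p\in\mathcal P}\frac{w_p^2}{p^2}\sech^2\frac{\kappa w_p}p\ll\sum_p\min(y^{-2},p^{-2})\ll\frac1y .
\]
So this measure gives $\Omega$ mass at least $\frac12$. It follows that
\begin{equation}\label{alpha}
\alpha\ge\tfrac12\exp(-h-\kappa y^{-1/4})=x^{-a/a_m-\varepsilon/2+o(1)}.
\end{equation}

For $p\le z$ let $e_p$ maximise $\ell_p(\vartheta_p,\cdot)$, and let $\mathcal E$ be given by Lemma \ref{bias} with $Y=Z$. This set does not depend on $s$. Let $\Phi(s)$ be the proportion of $d\in\mathcal E$ for which $(s_p\chi_d(p))_{p\in\mathcal P}$ lies in $\Omega$. Expand $\mathbf 1_\Omega=\sum_S\alpha_SX_S$, so that $\alpha_\varnothing=\sum_S\alpha_S^2=\alpha$. Then
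\[
\Phi(s)=\sum_{S\subset\mathcal P}\alpha_S\Big(\frac1{|\mathcal E|}\sum_{d\in\mathcal E}\prod_{p\in S}\chi_d(p)\Big)\prod_{p\in S}s_p .
\]
Thus $\Phi$ has mean $\alpha$. By Parseval's identity and Lemma \ref{bias}(c), its variance is at most $x^{-1+o(1)}\alpha$, which is $o(\alpha^2)$ by \eqref{alpha}. Hence $\Phi(s)\ge\alpha/2$ with probability $1-o(1)$.

By \eqref{local}, each $d$ counted by $\Phi(s)$ satisfies
\[
\Delta(\boldsymbol\vartheta;d,y)\ge\tau-y^{-1/4}+O(\LL^{-2})\ge\LL^{-3/2}.
\]
Since $\alpha|\mathcal E|/2\ge x^{1-a/a_m-\varepsilon}$ for large $x$, we obtain \eqref{T4l}. \qed

\section{Proof of Theorem \ref{T2}}

Choose $f$ uniformly at random in $\Hk$. We first remove the primes beyond $Z$, for all $d$ simultaneously.

\begin{lemma}\label{tail}
Under the hypotheses of Theorem \ref{T2}, with probability $1-o(1)$ we have
\[
\nu\log L(1,\sym^mf\otimes\chi_d)-\log M_f^\nu(y)=\Delta(\boldsymbol\theta_f;d,y)+O(\LL^{-2})
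\]
for every $d\in\D(x)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{short} with $Q=k$. As $m$ is odd, \eqref{euler} holds for every $d\in\D(x)$ once we remove $O(k^{1/4})$ forms. Put $Y=(\log k)^B$ and
\[
W_d(f):=\sum_{Z<p\le Y}\frac{\lambda_f(p^m)\chi_d(p)}p .
\]
We have $\lambda_f(p^m)=U(\theta_f(p))$. By \eqref{local}, it suffices to show that $\max_d|W_d(f)|\le\LL^{-2}$ with probability $1-o(1)$.

Let $r=\lceil\log x\rceil$. Then $W_d^{2r}$ is a combination of the $\lambda_f(n)$ with $n\le Y^{2rm}$, and its coefficients have absolute sum at most $((m+1)\log Y)^{2r}$. Both bounds are $k^{o(1)}$. Under $\prod_p\mu_p$ the variables $U(\theta_p)$ are independent and symmetric. So Lemma \ref{trace} shows that the mean of $W_d^{2r}$ is at most
\[
\Big(2r\sum_{p>Z}\frac{(m+1)^2}{p^2}\Big)^r+k^{-1/2}\le(C\LL^{-6})^r+k^{-1/2}.
\]
Since $x\LL^{4r}=k^{o(1)}$, we deduce that
\[
\Prob(|W_d|>\LL^{-2})\le(C\LL^{-2})^r+\LL^{4r}k^{-1/2}=o(1/x).
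\]
It remains to sum over $d$.
\end{proof}

Next we show that a small random perturbation makes the remaining angles almost independent.

\begin{lemma}\label{couple}
Under the hypotheses of Theorem \ref{T2}, there are random angles $\boldsymbol\vartheta=(\vartheta_p)_{p\le Z}$, defined jointly with $f$, with the following properties.
\begin{itemize}
\item[(a)] $\sum_{p\le Z}|\vartheta_p-\theta_f(p)|/p\le\LL^{-2}$ with probability $1-o(1)$.
\item[(b)] The law of $\boldsymbol\vartheta$ is within $o(1)$, in total variation, of a law satisfying the hypotheses of Theorem \ref{T4}.
\end{itemize}
\end{lemma}

\begin{proof}
Put $J=\lceil\LL^3\rceil$. Let the variables $\xi_p\in[-\pi,\pi]$ be independent of each other and of $f$, with the Fej\'er density $(2\pi)^{-1}\sum_{|j|<J}(1-|j|/J)\cos j\xi$. Define $\vartheta_p\in[0,\pi]$ by $\cos\vartheta_p=\cos(\theta_f(p)+\xi_p)$.

We have $|\vartheta_p-\theta_f(p)|\le|\xi_p|$ and $\E|\xi_p|\ll(\log J)/J$. So the sum in (a) has mean $O(\LL^{-3}\log^2\LL)$, and (a) follows from Markov's inequality.

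Given $f$, the vector $\boldsymbol\vartheta$ has density $\prod_pK(\theta_f(p),\vartheta_p)$ with respect to $\prod_p(\mathrm d\vartheta_p/\pi)$, where
\[
K(\theta,\vartheta):=1+2\sum_{1\le j<J}(1-j/J)\cos j\theta\cos j\vartheta .
\]
Now $2\cos j\theta_f(p)=\lambda_f(p^j)-\lambda_f(p^{j-2})$, the last term being absent for $j=1$. So this density is a combination of the $\lambda_f(n)$ with $n\le\exp(2JZ)$, and its coefficients have absolute sum at most $(2J)^Z$. Both bounds are $k^{o(1)}$, because $JZ\ll\LL^8\log x=o(\log k)$. By Lemma \ref{trace}, the density of $\boldsymbol\vartheta$ is therefore
\[
\prod_{p\le Z}\int_0^\pi K(\theta,\vartheta_p)\dd\mu_p(\theta)+O(k^{-1/2}),
\]
uniformly in $\boldsymbol\vartheta$.

The main term is the density of a product measure. Its factors are invariant under $\vartheta\mapsto\pi-\vartheta$, since $\mu_p$ is and $K(\pi-\theta,\pi-\vartheta)=K(\theta,\vartheta)$. They tend weakly to $\st$ when $p$ and $J$ tend to infinity. This proves (b).
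\end{proof}

We can now finish the proof of Theorem \ref{T2}. By Lemma \ref{couple}(a) and the last estimate in \eqref{local}, with probability $1-o(1)$ we have
\[
\Delta(\boldsymbol\theta_f;d,y)=\Delta(\boldsymbol\vartheta;d,y)+O(\LL^{-2})
\]
for all $d$. Combining this with Lemma \ref{tail}, we see that $|\D(x)|F_f^\nu(x,y)$ then lies between the two counts in \eqref{T4l} and \eqref{T4u}, again with probability $1-o(1)$.

By Lemma \ref{couple}(b), the conclusions of Theorem \ref{T4} hold for $\boldsymbol\vartheta$. If $a<a_m$, we apply them with $\varepsilon/2$ in place of $\varepsilon$. If $a>a_m$, we apply \eqref{T4u} with $\varepsilon<a/a_m-1$, and the count is less than $1$. Finally \eqref{max} follows by taking $a=a_m\pm\varepsilon$. \qed

\section{Proof of Theorem \ref{T1}}

By Lemma \ref{Dm} and \eqref{C0} we have $D_m-C_0>0.004$. Hence
\[
e^{D_m-C_0}>1.004,\qquad \tfrac12e^{C_0-D_m}<0.4981 .
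\]
Take $\varepsilon=10^{-4}$ in Theorem \ref{T3}. For large $x$ and $\frac13\log x\le y\le\log x\log_2x$, we obtain
\begin{equation}\label{final}
\exp(-0.4982\,y/\log y)\le F_f^\nu(x,y)\le\exp(-c\,y/\log y).
\end{equation}

Put $y_1(t)=\log t$ and $y_2(t)=\log t\log_2t$. We have $y_i(|d|)\le y_i(x)$ for $16\le|d|\le x$, and $y_i(|d|)\ge\frac13y_i(x)$ for $\sqrt x\le|d|\le x$. Since $M_f^\nu$ is nondecreasing,
\[
F_f^\nu(x,y_i(x))+O(x^{-1})\le P_i(x)\le F_f^\nu\big(x,\tfrac13y_i(x)\big)+O(x^{-1/2})\qquad(i=1,2).
\]
The quantity $y_i(x)/\log y_i(x)$ equals $\log x/\log_2x$ for $i=1$, and is asymptotic to $\log x$ for $i=2$. Thus \eqref{final} gives both assertions of \eqref{conj}, with $c_3=0.499$. \qed

\end{document}
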